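\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{cite}

\newcommand{\rmq}{\ensuremath{\textsc{rmq}}}
\newcommand{\pmrmq}{\ensuremath{\pm 1\rmq}}

\title{Succinct Range Minimum Queries by Counting Turns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fischer proved that an array of $n$ ordered objects can be replaced by $2n+O(\frac{n\log\log n}{\log n})$ bits from which \emph{range minimum queries} are answered in constant time, and that these bits can be computed in linear time with $n+o(n)$ bits of working space. We give a short, self-contained proof. It rests on one quantity: the number of \emph{turns} on the path to a node of the Cartesian Tree. This number determines all range minima, and its change from one array position to the next can be read off from two bits per position. Neither balanced parentheses nor a select-structure is needed. The working space is $O(n/\log n)$ bits.
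\end{abstract}

\section{Introduction}
Let $A[1,n]$ be an array over a totally ordered universe. For $i\le j$, the \emph{range minimum query} $\rmq_A(i,j)$ asks where in $A[i,j]$ a smallest element lies. We call $j-i+1$ the \emph{length} of the query. Such queries (RMQs) are a basic tool in text indexing and document retrieval, where often only the position matters and the array itself can be thrown away. This leads to the following task.

\begin{problem}[RMQ-Encoding]
\begin{description}
\item[Given:] read-only access to $A[1,n]$.
\item[Compute:] a small data structure (a \emph{scheme}) that answers every RMQ in constant time without looking at $A$.
\end{description}
\end{problem}

Every scheme needs $2n-\Theta(\log n)$ bits in the worst case, and Fischer \cite{fischer10optimal} was the first to get by with $2n+o(n)$. The purpose of this article is to prove his theorem more simply.

\subsection{Previous Solutions for RMQ}
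\begin{table}[t]
\begin{center}
\caption{Non-systematic schemes for $O(1)$-RMQs and the machinery behind their queries.}
\label{tbl:schemes}
\small
\begin{tabular}{|l|c|l|l|}
\hline
reference & final space & encoding & machinery\\\hline\hline
\cite{sadakane07succinct} & $4n+o(n)$ & parentheses (BPS) & rank, select, $\pmrmq$\\\hline
\cite{fischer10optimal,fischer11space} & $2n+o(n)$ & parentheses (DFUDS) & rank, select, findopen, $\pmrmq$\\\hline
\cite{davoodi14encoding,munro21hyper} & $2n+o(n)$ & micro-trees & tree covering with inorder rank and select\\\hline
\cite{davoodi17succinct} & $2n+o(n)$ & parentheses & succinct ordered trees \cite{navarro14fully}\\\hline
\cite{ferrada17improved} & $2n+o(n)$ & parentheses (BPS) & rank, select, $\pmrmq$\\\hline\hline
\textbf{this article} & $2n+o(n)$ & two bits per position & sampled sums, sparse tables (proved here)\\\hline
\end{tabular}
\end{center}
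\end{table}

Solutions are called \emph{systematic} if the query algorithm may read $A$, and \emph{non-systematic} otherwise. Tbl.\ \ref{tbl:schemes} lists those of the second kind that are closest to ours.

\subsubsection{Systematic Schemes.}
Gabow et al.\ \cite{gabow84scaling} reduce RMQs to lowest common ancestors (LCAs) in the Cartesian Tree \cite{vuillemin80unifying}. Bender et al.\ \cite{bender05lowest} combine table lookups for short queries with a \emph{sparse table}, which holds the answers for ranges whose length is a power of two. Sadakane \cite{sadakane07compressed} uses blocks of several sizes to get an $o(n)$-bit index for $\pmrmq$, the case where neighboring entries differ by exactly 1.

\subsubsection{Non-Systematic Schemes.}
The first such scheme of linear size is due to Sadakane \cite{sadakane07succinct}. Fischer \cite{fischer10optimal} (see also \cite{fischer11space}) halves its space by storing an ordered tree, the 2d-Min-Heap, in the parenthesis encoding known as DFUDS. His proof imports structures for rank, select and findopen, the LCA-algorithm for DFUDS \cite{jansson07ultra}, and, for the second-order term, a systematic RMQ-scheme \cite{fischer07new}. Davoodi, Raman and Satti \cite{davoodi17succinct} obtain the scheme from the correspondence between binary and ordered trees, and lower the working space to $o(n)$ bits.

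The simplest earlier solution we know of is that of Ferrada and Navarro \cite{ferrada17improved}, who use the ordinary balanced parentheses sequence (BPS). Two select-operations translate the query into positions of parentheses, a $\pmrmq$ is answered there, and a rank-operation translates back. The formula is short, but it rests on three indexes, each of which has to be built within the space and time bounds. The translation is needed because the parentheses of two neighboring array entries can be arbitrarily far apart.

\subsection{Our Results}
We simplify the proof in two ways.
\begin{enumerate}
\item We remove the translation. Two lemmas of a few lines each (Lemmas \ref{lemma:keys} and \ref{lemma:step}) replace $A$ by an array of \emph{keys} that has the same indices and the same range minima, and is encoded with exactly two bits per position. Ordered trees, parentheses, select and findopen disappear, and nothing takes their place. Keys are read by two-level sampling, as in Jacobson's rank-directory \cite{jacobson89space}.
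\item We reach the second-order term without a second RMQ-scheme. One lemma on sparse tables, applied three times, does all the work for long queries, including the construction.
\end{enumerate}
The two bit-vectors that we store are known in combinatorics. Up to complementation and boundary bits, they are the \emph{bodyprint} and \emph{fingerprint} of Felsner et al.\ \cite[Sect.\ 3]{felsner11bijections}, who show that they determine a binary tree. Similar sequences are used to represent floorplans \cite{young03twin}. What is new, to our knowledge, is that range minima can be read directly from them by counting turns. This yields

\begin{theorem}
\label{thm:main}
Every array $A$ of $n$ totally ordered objects has a scheme of $2n+O(\frac{n\log\log n}{\log n})$ bits that answers RMQs in $O(1)$ time without access to $A$. This size is optimal up to lower-order terms. The scheme can be built in $O(n)$ time with $O(n/\log n)$ bits beyond the space for $A$ and for the scheme itself.
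\end{theorem}

This is Theorem 1 of \cite{fischer10optimal}, except that $n+o(n)$ bits of working space are allowed there. Our proof uses no outside results; the citations below only give credit.

\subsection{Outline}
Sect.\ \ref{sect:prelim} fixes the model and recalls the Cartesian Tree. Sect.\ \ref{sect:new} defines the encoding and answers short queries, and Sect.\ \ref{sect:constr} constructs the encoding. Sect.\ \ref{sect:long} handles long queries and finishes the proof.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Model and Conventions}
We work on a word-RAM with words of $\Theta(\log n)$ bits, on which two entries of $A$ can be compared in constant time. Logarithms are binary, $n$ exceeds a suitable constant, and
\[
b=\left\lceil\tfrac{1}{4}\log n\right\rceil .
\]
A table of $\lfloor\log x\rfloor$ for $1\le x<2^b$, which has $O(n^{1/4})$ entries, gives $\lfloor\log x\rfloor$ for any $1\le x\le n$ in constant time.

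Of two equal entries of $A$ we regard the left one as smaller, so all entries are distinct. We also imagine two sentinels $A[n+1]<A[0]$ that are smaller than all other entries.

\subsection{Cartesian Trees}
\label{sect:cartesian}
The tree of an open interval $(p,q)$ of positions is empty if $q=p+1$. Otherwise its root is $i=\rmq_A(p+1,q-1)$, and its left and right subtrees are the trees of $(p,i)$ and $(i,q)$. The \emph{Cartesian Tree} of $A$ \cite{vuillemin80unifying} is the tree of $(0,n+1)$. We attach its root as the \emph{right} child of an extra node 0, so that each of the nodes $1,\dots,n$ is either a left or a right child. The following facts are standard.

\begin{lemma}
\label{lemma:basic}
Let $1\le i\le j\le n$.
\begin{enumerate}
\item Node $\rmq_A(i,j)$ is an ancestor of all other nodes in $[i,j]$.
\item Let $p<i<q$ be the positions nearest to $i$ on either side whose entries are smaller than $A[i]$. Then $i$ is a left child iff $A[p]<A[q]$.
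\end{enumerate}
\end{lemma}
\textit{Proof.} The recursion keeps $[i,j]$ inside one interval until it first picks a root in $[i,j]$. This root is the position of the minimum of $A[i,j]$, which gives property 1.

By induction, the entries at both ends of each interval in the recursion are smaller than all entries inside it. So the interval with root $i$ is $(p,q)$. A left child has its parent as the right end of its interval, which is then the end with the larger entry. For a right child the same holds with the left end, also at the root, since $A[0]>A[n+1]$.\hfill\qed

\medskip
The answers to all RMQs determine the Cartesian Tree, and every binary tree with $n$ nodes occurs (let $A$ list its node depths in inorder). Hence a scheme needs $\log\left(\binom{2n}{n}/(n+1)\right)=2n-\Theta(\log n)$ bits in the worst case. This is the well-known lower bound referred to in Thm.\ \ref{thm:main}.

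\section{The New Preprocessing Scheme}
\label{sect:new}
The leading $2n$ bits of the scheme are the vectors $L$ and $D$ of the next definition. The arrays $H$ and $K$ are not stored. Fig.\ \ref{fig:turns} shows an example.

\begin{definition}
\label{def:turns}
For $1\le i\le n$, let $L[i]=1$ if $i$ is a left child, and let $D[i]=1$ if $A[i]>A[i+1]$. All other bits of $L$ and $D$ are 0. The \emph{turn number} $H[i]$ counts how often the path from node 0 down to node $i$ switches between right and left steps. The \emph{key} of $i$ is the pair
\[
K[i]=\bigl(H[i],\;(-1)^{L[i]}\,i\bigr),
\]
and keys are compared lexicographically.
\end{definition}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[x=0.95cm,y=0.5cm]
\foreach \p/\d in {0/7,1/4.7,2/6,3/3,4/1,5/2,6/0,7/1,8/4,9/5}
  \node[circle,draw,inner sep=1.5pt] (v\p) at (\p,\d) {\small\p};
\foreach \p/\c in {0/2,2/1,2/9,9/8,8/3,3/5,5/4,5/7,7/6}
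  \draw (v\p) -- (v\c);
\foreach \x [count=\p from 0] in {A,2,1,5,9,6,8,7,4,3} \node at (\p,-1.5) {$\x$};
\foreach \x [count=\p from 0] in {L,1,0,1,1,0,1,0,1,0} \node at (\p,-2.5) {$\x$};
\foreach \x [count=\p from 0] in {D,1,0,0,1,0,1,1,1,1} \node at (\p,-3.5) {$\x$};
\foreach \x [count=\p from 0] in {H,1,0,1,3,2,3,2,1,0} \node at (\p,-4.5) {$\x$};
\end{tikzpicture}
\end{center}
\caption{A Cartesian Tree with its turn numbers. The minimum of $H[4,7]$ is even, and its leftmost occurrence is $\rmq_A(4,7)=5$. The minimum of $H[3,8]$ is odd, and its rightmost occurrence is $\rmq_A(3,8)=8$.}
\label{fig:turns}
\end{figure}

Every path starts with a right step, so $L[i]=H[i]\bmod 2$. The smallest key in a range thus belongs to the \emph{leftmost} minimum of $H$ if this minimum is even, and to the \emph{rightmost} one if it is odd. Our first lemma says that this rule answers the query.

\begin{lemma}
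\label{lemma:keys}
$\rmq_A(i,j)=\rmq_K(i,j)$ for all $1\le i\le j\le n$.
\end{lemma}
\textit{Proof.} By property 1 of Lemma \ref{lemma:basic}, it suffices to show that $K[c]>K[v]$ whenever $c$ is a child of a node $v\ge1$. If $L[c]\ne L[v]$, the path to $c$ turns at $v$, so $H[c]=H[v]+1$. Otherwise $H[c]=H[v]$, and either both nodes are right children and $c>v$, or both are left children and $-c>-v$.\hfill\qed

\medskip
The second lemma says that $H$ can be decoded locally.

\begin{lemma}
\label{lemma:step}
$H[i+1]-H[i]=L[i]+L[i+1]-2D[i]$ for all $1\le i<n$. In particular, neighboring turn numbers differ by at most 2.
\end{lemma}
\textit{Proof.} By property 1 of Lemma \ref{lemma:basic}, whichever of $i$ and $i+1$ has the smaller entry is an ancestor of the other.
\begin{description}
\item[{$D[i]=0$.}] Then $i+1$ is the leftmost node in the right subtree of $i$. It is reached from $i$ by one right step followed by zero or more left steps. There is a turn at $i$ iff $L[i]=1$. There is one further turn iff a left step occurs, that is, iff $L[i+1]=1$. So $H[i+1]-H[i]=L[i]+L[i+1]$.
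\item[{$D[i]=1$.}] Then $i$ is reached from $i+1$ by one left step followed by zero or more right steps. The mirrored count gives $H[i]-H[i+1]=(1-L[i+1])+(1-L[i])$.\hfill\qed
\end{description}

It is the alternating rule for ties that makes bounded differences possible. If the leftmost minima of an integer array were to answer all queries on $A=(1,n,n-1,\dots,2)$, its first two entries would have to differ by at least $n-2$.

\begin{corollary}
\label{cor:short}
With $O(\frac{n\log\log n}{\log n})$ bits in addition to $L$ and $D$, every key can be computed and every query of length at most $b$ can be answered in $O(1)$ time. These bits can be built from $L$ and $D$ in $O(n)$ time with $O(1)$ words of working space.
\end{corollary}
\textit{Proof.} By Lemma \ref{lemma:step}, the strings $L[i,j]$ and $D[i,j]$ determine $H[k]-H[i]$ for all $k\in[i,j]$. Positions with equal turn numbers have the same $L$-bit, which tells how their keys compare. So one scan of the two strings yields $H[j]-H[i]$ and, by Lemma \ref{lemma:keys}, $\rmq_A(i,j)-i$. We tabulate both values for all pairs of bit-strings of equal length at most $b$. The table has $O(4^b)=O(\sqrt n)$ entries, each computed in $O(b)$ time. It answers the short queries.

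For the keys, we store $H$ in full at positions $1,\,1+b^2,\,1+2b^2,\dots$. At positions $1,\,1+b,\,1+2b,\dots$ we store only the difference to the latest full value, which is at most $2b^2$ in absolute value. These samples take $O(\frac{n}{b^2}\log n+\frac{n}{b}\log b)=O(\frac{n\log\log n}{\log n})$ bits. They are filled in one scan by Lemma \ref{lemma:step}, starting from $H[1]=L[1]$ (below the root, the path to node 1 only goes left). Now any $H[i]$ is the sum of a full value, a difference and a table entry.\hfill\qed

\section{Construction of the Two Bit-Vectors}
\label{sect:constr}
Vector $D$ is obtained by comparing neighbors in $A$. We compute $L$ with a stack (Sect.\ \ref{sect:constr1}), which we then store compactly (Sect.\ \ref{sect:constr2}).

\subsection{The Linear-Time Algorithm}
\label{sect:constr1}
We use the usual scan for nearest smaller values (cf.\ \cite{gabow84scaling}). The stack is empty at first, and the top of an empty stack is taken to be 0. For $q=1,\dots,n+1$:
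\begin{enumerate}
\item While the top $i$ satisfies $i\ne0$ and $A[i]>A[q]$, pop $i$, let $p$ be the new top, and set $L[i]$ to 1 if $A[p]<A[q]$ and to 0 otherwise.
\item If $q\le n$, push $q$.
\end{enumerate}
By induction, after round $q\le n$ the stack holds exactly those $k\in[1,q]$ for which $A[k]$ is the minimum of $A[k,q]$, with positions and entries increasing towards the top. Hence each $i$ is pushed directly onto the nearest position $p$ to its left with a smaller entry, and is popped by the nearest such position $q$ to its right. By property 2 of Lemma \ref{lemma:basic}, $L[i]$ is set correctly. There are $n$ pushes and $n$ pops, so the time is linear.

\subsection{Reducing the Working Space}
\label{sect:constr2}
As in \cite{fischer10optimal}, we mark the elements of the stack in a vector of $n$ bits, cut into blocks of $b$ bits. We keep the numbers of the non-zero blocks, in increasing order, on a second stack. The top element is then the last 1 in the top block, which the table for $\lfloor\log x\rfloor$ locates. A push sets a bit, and pushes the block number if the block was zero. A pop clears a bit, and pops the block number if the block becomes zero.

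The second stack again holds increasing numbers, now from $[1,\lceil n/b\rceil]$, so we represent it in the same way. The resulting third stack has $O(n/b^2)$ elements and is stored plainly. All operations take constant time, and the space is
\[
n+O\left(\frac{n}{b}+\frac{n}{b^2}\log n\right)=n+O\left(\frac{n}{\log n}\right)
\]
bits. Finally, the scan does not use $D$. We therefore keep the $n$ marks in the space reserved for $D$, and write $D$ when the scan is over. This leaves $O(n/\log n)$ bits of working space.

\section{Long Queries and the Second-Order Term}
\label{sect:long}
It remains to pass from length $b$ to length $n$. The next lemma is the sparse table \cite{bender05lowest}, with relative positions as in \cite{sadakane07compressed}, in a form that can be iterated.

\begin{lemma}
\label{lemma:extend}
Let $s,t\in[2,n]$ be integers. Suppose that keys can be computed and queries of length at most $s$ can be answered in $O(1)$ time. Then $O(\frac{n}{s}\log^2t)$ further bits suffice to answer queries of length at most $st$ in $O(1)$ time. These bits can be built in $O(\frac{n}{s}\log t)$ time with $O(1)$ words of working space.
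\end{lemma}
\textit{Proof.} Call the ranges $[us+1,(u+1)s]$ with $0\le u<\lfloor n/s\rfloor$ \emph{blocks}. A \emph{run} consists of $2^e$ consecutive blocks, where $0\le e\le\log t$. For the run of $2^e$ blocks that starts with block $u$, let $M[u,e]\in[0,2^e-1]$ tell which of its blocks contains its smallest key. Table $M$ has $O(\frac{n}{s}\log t)$ entries of $\lceil\log t\rceil$ bits. Given $M[u,e]$, one query of length $s$ locates the minimum of the run. We can thus fill $M$ in order of increasing $e$, in constant time per entry: $M[u,0]=0$, and for $e>0$ we compare the minima of the two halves of the run.

Consider a query of length greater than $s$ and at most $st$. Its range contains $m\le t$ whole blocks, and these cover all of its positions except possibly some of the first $s$ and the last $s$. If $m\ge1$, the $m$ blocks are the union of two possibly overlapping runs of $2^{\lfloor\log m\rfloor}$ blocks. So at most four queries of length $s$, one for each end of the range and one for each run, produce candidates that include the minimum. By Lemma \ref{lemma:keys}, the candidate with the smallest key is the answer.\hfill\qed

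\medskip\noindent
\textit{Proof of Thm.\ \ref{thm:main}.} We build $L$ and $D$ as in Sect.\ \ref{sect:constr}, and add the structures of Cor.\ \ref{cor:short}. With $\lambda=\lceil\log\log n\rceil$, we then apply Lemma \ref{lemma:extend} three times:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|l}
\quad s\quad & \quad t\quad & \ \text{length reached}\ & \ \text{further bits}\\\hline
b & \lambda & b\lambda & \ O\bigl(\frac{n}{b}\log^2\lambda\bigr)\\
b\lambda & b^2 & b^3\lambda & \ O\bigl(\frac{n}{b\lambda}\,\lambda^2\bigr)\\
b^3\lambda & n & n & \ O\bigl(\frac{n}{b^3\lambda}\log^2 n\bigr)
\end{array}
\]
Each row takes $O(n\lambda/b)=O(\frac{n\log\log n}{\log n})$ bits, and is built in $O(n)$ time because $s\ge b$ and $t\le n$. A query unfolds into at most $4^3$ queries of length at most $b$ and a constant number of key comparisons, none of which reads $A$. The working space is dominated by the $O(n/\log n)$ bits of Sect.\ \ref{sect:constr2}, and optimality was shown in Sect.\ \ref{sect:cartesian}.\hfill\qed

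\section{Concluding Remarks}
The depths of the nodes in the Cartesian Tree also determine all range minima, but they can jump by almost $n$ between neighboring positions. Counting turns instead of edges removes these jumps, and with them the need to work on a sequence other than the array.

We have aimed at a short proof and have not tuned the constants in the query time. Smaller second-order terms are known through heavier machinery \cite{navarro14fully,davoodi17succinct}. Whether the absence of select also pays off in practice, compared with \cite{ferrada17improved}, remains to be tested.

\end{document}
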